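# A short proof of the central limit theorems for facet functionals of nested random tessellations

Claude

*Autonomous unpublished manuscript*

Each cell of a stationary random tessellation $X$ of $\mathbb R^d$ is subdivided by an independent copy of a motion-invariant tessellation. We consider the $(k-1)$-volume of the traces that the subdivisions leave on the $k$-faces of the cells, measured in a growing window. Heinrich, Schmidt and Schmidt proved that this volume is asymptotically normal if $X$ is weakly dependent. We derive their theorem from Campbell's formula and the mean ergodic theorem, by the argument commonly used for sums of i.i.d. variables. The proof needs no truncation and no Lindeberg condition, and it removes their moment assumption on the diameter of the typical cell. We also give a self-contained proof of their companion theorem for Poisson hyperplane tessellations.

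## 1. Introduction

Let $X=\{\Xi_n\}_{n\ge1}$ be a stationary random tessellation of $\mathbb R^d$, $d\ge2$, with convex cells. Let $X_1,X_2,\ldots$ be independent copies of a motion-invariant tessellation $X_0$, also independent of $X$. Cutting each $\Xi_n$ by $X_n$ produces the *$X/X_0$-nesting*. Write $C^{(k)}$ for the union of the $k$-faces of a polytope $C$, and $X_n^{(d-1)}$ for the union of the cell boundaries of $X_n$. We study

$$
Z(W)=\sum_{n\ge1}\vartheta_n(W),\qquad \vartheta_n(\cdot)=\nu_{k-1}\big(X_n^{(d-1)}\cap\Xi_n^{(k)}\cap\cdot\,\big), \tag{1.1}
$$

where $\nu_j$ is $j$-dimensional Hausdorff measure and $W$ is a large convex window. In the plane, $Z(W)$ counts the T-crossings in $W$. Throughout, $k\in\{1,\ldots,d-1\}$ is arbitrary but fixed, and we omit it from most of the notation.

Heinrich, Schmidt and Schmidt [8] proved two central limit theorems (CLTs) for (1.1). The main one, their Theorem 5.1, concerns ergodic tessellations whose $k$-facet volume obeys a CLT. Their proof conditions on $X$ and works with the clipped cells $\Xi_n\cap W$. It adapts an almost sure ergodic theorem for clipped cells from [6], which requires a finite $d$th moment of the diameter of the typical cell. That theorem is applied to the conditional variance and then to truncated second moments. Finally, Lindeberg's estimates are carried out on suitable events of high probability.

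We keep from [8] the conditioning on $X$ and the use of characteristic functions, and make two changes. First, a cell is counted in full if its associated point lies in $W$, and is otherwise discarded. The resulting error is small in $L^2$. Second, conditional characteristic functions are compared in $L^1$. Campbell's formula then turns the sum of the errors over all cells into one integral over the typical cell, which tends to zero by dominated convergence. This eliminates the ergodic theorem for clipped cells, the diameter assumption, the truncation and the exceptional events.

The individual devices are classical. Moving the mass of a cluster to its centre goes back at least to Daley [1]. Our comparison of characteristic functions is the textbook proof of the i.i.d. CLT [2, Section 3.4], and the conclusion is a form of Rényi's mixing convergence [12]. Related CLTs under mixing assumptions are given in [5] for germ–grain models and in [3] for conditionally independent decorations of a lattice.

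Section 2 collects notation and standard tools, and Section 3 computes the conditional mean of $Z(W)$. Section 4 treats Poisson hyperplane tessellations (PHTs). The main theorem is proved in Section 5, and Section 6 records some consequences. Theorems are numbered as in [8]. The proof of the main theorem does not use Sections 2.2 and 4.

## 2. Preliminaries

We write $|\cdot|=\nu_d$. The closed ball of radius $r$ about the origin is $B_r$, and $\kappa_j$ is the volume of the $j$-dimensional unit ball. We regard $\mathbb R^k$ as a coordinate subspace of $\mathbb R^d$. Conditional expectation and variance given $X$ are denoted by $\mathbb E_X$ and $\operatorname{Var}_X$. For background on tessellations, see [13, Chapter 10].

### 2.1. Stationary tessellations and nestings

A tessellation is a locally finite covering of $\mathbb R^d$ by $d$-polytopes with disjoint interiors. The union of the $k$-facets of $X$ is denoted by $X^{(k)}$. Choose an associated point $\alpha_n\in\Xi_n$ by a measurable, translation-covariant rule, for example the centroid, and put $\Xi_n^0=\Xi_n-\alpha_n$. As in [8], the points $\alpha_n$ are assumed to have intensity $\gamma\in(0,\infty)$. The distribution of the typical cell is $P^0$.

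We use two standard results.

*Campbell's formula* [13, Chapters 3 and 4]. For measurable $f\ge0$,

$$
\mathbb E\sum_{n\ge1}f(\alpha_n,\Xi_n^0)=\gamma\int\!\!\int_{\mathbb R^d}f(x,C)\,\mathrm dx\,P^0(\mathrm dC). \tag{2.1}
$$

*Mean ergodic theorem* ([11], [9, Corollary 10.19]). Let $\Lambda$ be a stationary ergodic random measure on $\mathbb R^d$ with finite intensity. If $W_\varrho$ are increasing bounded convex sets whose inradii tend to infinity, then

$$
\Lambda(W_\varrho)/|W_\varrho|\longrightarrow \mathbb E\Lambda([0,1)^d)\qquad\text{in }L^1. \tag{2.2}
$$

For a deterministic polytope $C$, put

$$
\vartheta_C(\cdot)=\nu_{k-1}\big(X_0^{(d-1)}\cap C^{(k)}\cap\cdot\,\big),\qquad M_C=\vartheta_C(\mathbb R^d),
$$

and similarly put $M_n=\vartheta_n(\mathbb R^d)$. The construction of the nesting and the stationarity of $X_0$ give the following property, which we use throughout. *Given $X$, the measures $\vartheta_n$ are independent, and $\vartheta_n(\,\cdot+\alpha_n)$ has the law of $\vartheta_C$ with $C=\Xi_n^0$.* By local finiteness, all sums and products over cells meeting a bounded window are finite.

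### 2.2. Poisson hyperplane tessellations

Let $\lambda>0$, and let $\Theta$ be a probability measure on the upper unit hemisphere $\mathbb S_+^{d-1}$. Assume that $\Theta$ is *non-degenerate*, that is, not concentrated on a great subsphere. The PHT with intensity $\lambda$ and orientation distribution $\Theta$ is cut out by the hyperplanes $H(p,e)=\{x:\langle x,e\rangle=p\}$, where $(p,e)$ runs through a Poisson process on $\mathbb R\times\mathbb S_+^{d-1}$ with intensity measure $\lambda\,\mathrm dp\,\Theta(\mathrm de)$.

Put $q=d-k$. Since the coordinates $p$ are continuously distributed, hyperplanes of the process with linearly dependent normals almost surely have no common point. Thus $X^{(k)}$ is the union of the $q$-fold intersections, and $\nu_k$-almost every point of $X^{(k)}$ lies on exactly $q$ hyperplanes. Such a point belongs to a $k$-face of exactly $2^q$ cells.

Let $\pi$ be the product of the uniform distribution on $[-1,1]$ and $\Theta$. Define

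$$
f(y_1,\ldots,y_q)=\nu_k\big(H(y_1)\cap\cdots\cap H(y_q)\cap B_1\big),\qquad g(y)=\int f(y,\cdot)\,\mathrm d\pi^{q-1},
$$

with $g=f$ if $q=1$. Both functions are bounded by $\kappa_k$ almost everywhere. Set

$$
\lambda_{k,d}=\frac{(2\lambda)^q}{q!\,\kappa_d}\int g\,\mathrm d\pi,\qquad
\sigma^2=\frac{(2\lambda)^{2q-1}}{((q-1)!)^2\,\kappa_d^{2-1/d}}\int g^2\,\mathrm d\pi .
$$

The next result is from [7] and is quoted in [8]. For completeness we include a proof. Like the one in [7], it uses Hoeffding's projection, here applied directly to the Poisson process.

**Theorem 2.1.** *For the PHT above, $\mathbb E\nu_k(X^{(k)}\cap B_\varrho)=\lambda_{k,d}|B_\varrho|$. As $\varrho\to\infty$,*

$$
\frac{\nu_k(X^{(k)}\cap B_\varrho)-\lambda_{k,d}|B_\varrho|}{|B_\varrho|^{1-1/(2d)}}\xrightarrow{\ \mathrm d\ }\mathcal N(0,\sigma^2),
$$

*and the variance of the left-hand side tends to $\sigma^2$.*

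**Proof.** After scaling by $1/\varrho$, the hyperplanes that meet $B_\varrho$ form a Poisson process $\{Y_i\}$ with intensity measure $t\pi$, where $t=2\lambda\varrho$. With $\sum^*$ denoting a sum over distinct indices, put

$$
J=\varrho^{-k}\nu_k(X^{(k)}\cap B_\varrho)=\frac1{q!}\sum\nolimits^{*}f(Y_{i_1},\ldots,Y_{i_q}),\qquad L=\sum_i g(Y_i).
$$

The $j$th factorial moment measure of $\{Y_i\}$ is $t^j\pi^j$ [10, Chapter 4]. This gives the formula for the mean.

Now expand $J^2$, $JL$ and $L^2$, and group the terms by the number of indices shared by the two factors. Terms with no shared index give the product of the means. Terms of $J^2$ with $j\ge2$ shared indices contribute $O(t^{2q-j})$. With $c=t^{q-1}/(q-1)!$ and $I=\int g^2\,\mathrm d\pi$, we therefore get

$$
\operatorname{Var}J=c^2tI+O(t^{2q-2}),\qquad \operatorname{Cov}(J,L)=ctI,\qquad \operatorname{Var}L=tI.
$$

Hence $\operatorname{Var}(J/c-L)=O(1)$. Moreover,

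$$
\mathbb E\,\mathrm e^{\mathrm is(L-\mathbb EL)/\sqrt t}=\exp\Big\{t\int\Big(\mathrm e^{\mathrm isg/\sqrt t}-1-\frac{\mathrm isg}{\sqrt t}\Big)\mathrm d\pi\Big\}\longrightarrow \mathrm e^{-s^2I/2}.
$$

So $(J-\mathbb EJ)/(c\sqrt t)$ converges in distribution to $\mathcal N(0,I)$, and its variance tends to $I$. It remains to note that $\varrho^{2k}c^2tI=\sigma^2|B_\varrho|^{2-1/d}$. $\square$

## 3. Mean value and variance formulae

Define the intensities

$$
\lambda_0=\mathbb E\nu_{k-1}\big(X_0^{(d-1)}\cap[0,1)^k\big),\qquad \mu=\mathbb E\nu_k\big(X^{(k)}\cap[0,1)^d\big).
$$

The following two assumptions are taken from [8].

**Condition F.** *There is a deterministic integer $m\ge1$ such that, for every convex body $W$ with $|W|>0$,*

$$
\sum_{n\ge1}\nu_k(\Xi_n^{(k)}\cap W)=m\,\nu_k(X^{(k)}\cap W)\qquad\text{a.s.}
$$

By Section 2.2, a PHT satisfies this with $m=2^{d-k}$. The second assumption, numbered (3.5) in [8], is

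$$
\mathbb E\nu_k^2\big(X^{(k)}\cap[0,1)^d\big)<\infty,\qquad \int\mathbb EM_C^2\,P^0(\mathrm dC)<\infty. \tag{3.1}
$$

It clearly implies $\mu<\infty$. It also implies $\lambda_0<\infty$, because $\mathbb EM_C<\infty$ for some $C$, and finitely many congruent copies of a $k$-face of $C$ cover $[0,1)^k$.

Put

$$
S(W)=Z(W)-\mathbb E_XZ(W),\qquad T(W)=\nu_k(X^{(k)}\cap W)-\mu|W|.
$$

**Lemma 3.1.** *Assume Condition F and $\lambda_0,\mu<\infty$. For every convex body $W$ with $|W|>0$, we have $\mathbb EZ(W)=\lambda_0m\mu|W|$ and*

$$
Z(W)-\mathbb EZ(W)=S(W)+\lambda_0m\,T(W), \tag{3.2}
$$

$$
\operatorname{Var}Z(W)=\mathbb ES(W)^2+(\lambda_0m)^2\,\mathbb ET(W)^2. \tag{3.3}
$$

**Proof.** The measure $B\mapsto\mathbb E\nu_{k-1}(X_0^{(d-1)}\cap B)$ is motion-invariant, so its restriction to any $k$-flat is $\lambda_0\nu_k$. Splitting $\Xi_n^{(k)}$ into finitely many disjoint pieces of $k$-flats gives $\mathbb E_X\vartheta_n(W)=\lambda_0\nu_k(\Xi_n^{(k)}\cap W)$. By Condition F,

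$$
\mathbb E_XZ(W)=\lambda_0m\,\nu_k(X^{(k)}\cap W).
$$

This yields the mean and (3.2). Formula (3.3) is the law of total variance. $\square$

## 4. The CLT for a Poisson hyperplane tessellation

For a PHT, the term $S$ in (3.2) is negligible. In [8] this is deduced from cited moment bounds for the typical cell. We use only the fact that two distant balls are very likely to be separated by a hyperplane.

**Theorem 4.1.** *Let $X$ be a non-degenerate stationary PHT, and let $X_0$ be motion-invariant with $\mathbb E\nu_{k-1}^2(X_0^{(d-1)}\cap[0,1)^k)<\infty$. Then, as $\varrho\to\infty$,*

$$
\frac{Z(B_\varrho)-2^{d-k}\lambda_0\lambda_{k,d}|B_\varrho|}{|B_\varrho|^{1-1/(2d)}}\xrightarrow{\ \mathrm d\ }\mathcal N\big(0,(2^{d-k}\lambda_0)^2\sigma^2\big),
$$

*and the variance of the left-hand side tends to that of the limit.*

**Proof.** Since $d<2d-1$, Theorem 2.1 and Lemma 3.1 reduce the claim to $\mathbb ES(B_\varrho)^2=O(\varrho^d)$.

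Cover $\mathbb R^d$ by the balls $K_z=z+B_r$, $z\in\mathbb Z^d$, with $r=\sqrt d$. The number $N_z$ of hyperplanes meeting $K_z$ is Poisson with mean $2\lambda r$. A cell meeting $K_z$ is determined by the sides of these hyperplanes on which it lies. A face of that cell which meets $K_z$ is determined by which of these hyperplanes contain it. So there are at most $4^{N_z}$ pairs consisting of a cell and one of its $k$-faces meeting $K_z$.

The part of such a face inside $K_z$ lies in a $k$-cube of side $2r$. By motion-invariance and Minkowski's inequality, the numbers $a_{n,z}=(\mathbb E_X\vartheta_n(K_z)^2)^{1/2}$ therefore satisfy

$$
\sum_n a_{n,z}\le c_0\,4^{N_z},\qquad\text{where } c_0^2=\mathbb E\nu_{k-1}^2\big(X_0^{(d-1)}\cap[0,2r]^k\big)<\infty .
$$

Let $A_{y,z}$ be the event that no hyperplane strictly separates $K_y$ from $K_z$. Outside this event no cell meets both balls, so $a_{n,y}a_{n,z}=0$ for all $n$. Let $y$ and $z$ range over the $O(\varrho^d)$ indices whose balls meet $B_\varrho$. Conditional independence and Minkowski's inequality give

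$$
\mathbb E_XS(B_\varrho)^2\le\sum_n\Big(\sum_z a_{n,z}\Big)^2\le c_0^2\sum_{y,z}4^{N_y+N_z}\,\mathbf 1_{A_{y,z}}. \tag{4.1}
$$

By non-degeneracy and compactness, $b=\min_{\|u\|=1}\int|\langle u,e\rangle|\,\Theta(\mathrm de)$ is positive, and

$$
\mathbb P(A_{y,z})=\exp\Big\{-\lambda\int\big(|\langle y-z,e\rangle|-2r\big)^+\,\Theta(\mathrm de)\Big\}\le \mathrm e^{2\lambda r-\lambda b\|y-z\|}.
$$

A strictly separating hyperplane meets neither ball, so $A_{y,z}$ is independent of $(N_y,N_z)$. Also $\mathbb E4^{N_y+N_z}\le\mathbb E16^{N_0}<\infty$. Taking expectations in (4.1), the sum over $z$ is bounded uniformly in $y$ and $\varrho$. Hence $\mathbb ES(B_\varrho)^2=O(\varrho^d)$. $\square$

## 5. The CLT for a weakly dependent tessellation

Let $W_\varrho=\varrho W_1$, where $W_1$ is a convex body with the origin in its interior. All limits are taken as $\varrho\to\infty$. Put

$$
U_\varrho=|W_\varrho|^{-1/2}S(W_\varrho),\qquad V_\varrho=|W_\varrho|^{-1/2}T(W_\varrho).
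$$

These are the variables of [8, (5.5)], after correcting a misprint there that interchanges $\lambda_0$ and $\mu$. Weak dependence of $X$ is expressed in [8] by the following hypothesis.

**Condition G.** *For some $\tau^2\ge0$, we have $\mathbb EV_\varrho^2\to\tau^2$ and $V_\varrho\xrightarrow{\mathrm d}\mathcal N(0,\tau^2)$.*

Under (3.1), define

$$
v(C)=\operatorname{Var}M_C,\qquad \tau_0^2=\gamma\int v(C)\,P^0(\mathrm dC)<\infty .
$$

We first compare $U_\varrho$ with the corresponding sum over whole cells,

$$
\widetilde U_\varrho=|W_\varrho|^{-1/2}\sum_{n:\,\alpha_n\in W_\varrho}(M_n-\mathbb E_XM_n).
$$

**Lemma 5.1.** *Under (3.1), $\mathbb E(U_\varrho-\widetilde U_\varrho)^2\to0$ and $\mathbb EU_\varrho^2\to\tau_0^2$.*

**Proof.** Write $W=W_\varrho$ and $D_n=\vartheta_n(W)-\mathbf 1_W(\alpha_n)M_n$. Then $U_\varrho-\widetilde U_\varrho=|W|^{-1/2}\sum_n(D_n-\mathbb E_XD_n)$. We apply conditional independence, then (2.1), and then the Cauchy–Schwarz inequality for $\vartheta_C$:

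$$
\begin{aligned}
\mathbb E(U_\varrho-\widetilde U_\varrho)^2
&\le\frac1{|W|}\,\mathbb E\sum_n\mathbb E_XD_n^2\\
&=\frac{\gamma}{|W|}\int\mathbb E\int_{\mathbb R^d}\Big(\int\big[\mathbf 1_W(x+u)-\mathbf 1_W(x)\big]\,\vartheta_C(\mathrm du)\Big)^2\mathrm dx\,P^0(\mathrm dC)\\
&\le\gamma\int\mathbb E\Big[M_C\int\frac{|(W-u)\,\triangle\, W|}{|W|}\,\vartheta_C(\mathrm du)\Big]P^0(\mathrm dC).
\end{aligned}
$$

The ratio in the last line equals $|(W_1-u/\varrho)\triangle W_1|/|W_1|$. It is at most $2$ and tends to $0$ for each $u$. Dominated convergence, with the majorant $2M_C^2$, proves the first assertion. The second follows because $\mathbb E\widetilde U_\varrho^2=\tau_0^2$, again by conditional independence and (2.1). $\square$

The next statement is Theorem 5.1 of [8] without its assumption on the diameter of the typical cell.

**Theorem 5.1.** *Let $X_0$ be motion-invariant, and let $X$ be stationary and ergodic. Assume (3.1) and Conditions F and G. Then*

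$$
\begin{pmatrix}U_\varrho\\ V_\varrho\end{pmatrix}\xrightarrow{\ \mathrm d\ }\mathcal N\left(\begin{pmatrix}0\\0\end{pmatrix},\begin{pmatrix}\tau_0^2&0\\0&\tau^2\end{pmatrix}\right). \tag{5.1}
$$

*Moreover, with $\widetilde\tau^2=\tau_0^2+(\lambda_0m)^2\tau^2$,*

$$
\frac{Z(W_\varrho)-\lambda_0m\mu|W_\varrho|}{|W_\varrho|^{1/2}}\xrightarrow{\ \mathrm d\ }\mathcal N(0,\widetilde\tau^2)
\qquad\text{and}\qquad
\frac{\operatorname{Var}Z(W_\varrho)}{|W_\varrho|}\longrightarrow\widetilde\tau^2. \tag{5.2}
$$

**Proof.** Let $\varphi_C$ be the characteristic function of $M_C-\mathbb EM_C$. For $h\ne0$, put

$$
R_C(h)=h^{-2}\big|\varphi_C(h)-\mathrm e^{-h^2v(C)/2}\big|.
$$

Both terms of the difference are characteristic functions of centred laws with variance $v(C)$, which is finite for $P^0$-almost all $C$. Each therefore lies within $h^2v(C)/2$ of $1$, and each equals $1-h^2v(C)/2+o(h^2)$. Hence

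$$
R_C(h)\le v(C)\qquad\text{and}\qquad\lim_{h\to0}R_C(h)=0. \tag{5.3}
$$

The random measure $\Lambda=\sum_nv(\Xi_n^0)\,\delta_{\alpha_n}$ is a translation-covariant function of $X$, so it is stationary and ergodic. By (2.1), its intensity is $\tau_0^2$.

Fix $s\ne0$ and take $h=s|W_\varrho|^{-1/2}$. Then

$$
\mathbb E_X\mathrm e^{\mathrm is\widetilde U_\varrho}=\prod_{\alpha_n\in W_\varrho}\varphi_{\Xi_n^0}(h),\qquad
\mathrm e^{-h^2\Lambda(W_\varrho)/2}=\prod_{\alpha_n\in W_\varrho}\mathrm e^{-h^2v(\Xi_n^0)/2}.
$$

All factors have modulus at most $1$, so the two products differ by at most $h^2\sum_{\alpha_n\in W_\varrho}R_{\Xi_n^0}(h)$. By (2.1), this bound has mean $\gamma s^2\int R_C(h)\,P^0(\mathrm dC)$. Since $\mathrm e^{\mathrm ix}$ is $1$-Lipschitz on $\mathbb R$ and $\mathrm e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, the triangle inequality gives

$$
\begin{aligned}
\Delta_\varrho(s)&:=\mathbb E\big|\mathbb E_X\mathrm e^{\mathrm isU_\varrho}-\mathrm e^{-s^2\tau_0^2/2}\big|\\
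&\le|s|\,\mathbb E|U_\varrho-\widetilde U_\varrho|+\gamma s^2\int R_C(h)\,P^0(\mathrm dC)+\frac{s^2}2\,\mathbb E\Big|\frac{\Lambda(W_\varrho)}{|W_\varrho|}-\tau_0^2\Big|.
\end{aligned}\tag{5.4}
$$

The first term tends to $0$ by Lemma 5.1, the second by (5.3) and dominated convergence, and the third by (2.2). Thus $\Delta_\varrho(s)\to0$, which is trivial for $s=0$.

As $V_\varrho$ is a function of $X$, it follows that for all $s,t\in\mathbb R$,

$$
\big|\mathbb E\,\mathrm e^{\mathrm isU_\varrho+\mathrm itV_\varrho}-\mathrm e^{-s^2\tau_0^2/2}\,\mathbb E\,\mathrm e^{\mathrm itV_\varrho}\big|\le\Delta_\varrho(s)\longrightarrow0. \tag{5.5}
$$

By Condition G, $\mathbb E\,\mathrm e^{\mathrm itV_\varrho}\to\mathrm e^{-t^2\tau^2/2}$, and (5.1) follows. The first part of (5.2) now follows from (3.2). The second follows from (3.3), Lemma 5.1 and Condition G. $\square$

## 6. Examples and extensions

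Theorem 5.1 applies to all the examples in [8, Section 6], since we have only removed a hypothesis. These include nestings in Poisson–Voronoi tessellations, for which Condition G is supplied by [4]. The proof also gives two further results.

First, when $\lambda_0>0$, Condition G is *necessary* for (5.2). Keep the other assumptions of Theorem 5.1, put $a=\lambda_0m$, and suppose that (5.2) holds with some number $\widetilde\tau^2$. By (3.3) and Lemma 5.1,

$$
\mathbb EV_\varrho^2\longrightarrow\tau^2:=(\widetilde\tau^2-\tau_0^2)/a^2.
$$

Relation (5.5) was obtained without Condition G. Taking $s=t/a$ there and using (3.2) gives $\mathbb E\,\mathrm e^{\mathrm itV_\varrho}\to\mathrm e^{-t^2\tau^2/2}$. So Condition G holds.

Second, different face dimensions can be treated together. Let $X$ be ergodic, assume (3.1) for every $k$, and indicate the dependence on $k$ by a superscript. By Lemma 5.1, any linear combination $\sum_kc_kU_\varrho^{(k)}$ differs from $\sum_kc_k\widetilde U_\varrho^{(k)}$ by a term that vanishes in $L^2$. The proof of (5.4) applies unchanged with $\sum_kc_kM_C^{(k)}$ in place of $M_C$. By the Cramér–Wold device, $(U_\varrho^{(1)},\ldots,U_\varrho^{(d-1)})$ converges in distribution to a centred Gaussian vector with covariances

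$$
\gamma\int\operatorname{Cov}\big(M_C^{(k)},M_C^{(l)}\big)\,P^0(\mathrm dC),\qquad 1\le k,l\le d-1.
$$

## References

[1] Daley, D.J. (1972). Asymptotic properties of stationary point processes with generalized clusters. *Z. Wahrsch. Verw. Gebiete* **21** 65–76.

[2] Durrett, R. (2019). *Probability: Theory and Examples*, 5th ed. Cambridge Univ. Press.

[3] Flimmel, D. and Lotz, L. (2026). Decorated lattices: hyperuniformity and limit theorems. arXiv:2611.20213.

[4] Heinrich, L. (1994). Normal approximation for some mean-value estimates of absolutely regular tessellations. *Math. Methods Statist.* **3** 1–24.

[5] Heinrich, L. and Molchanov, I.S. (1999). Central limit theorem for a class of random measures associated with germ–grain models. *Adv. in Appl. Probab.* **31** 283–314.

[6] Heinrich, L., Schmidt, H. and Schmidt, V. (2005). Limit theorems for stationary tessellations with random inner cell structures. *Adv. in Appl. Probab.* **37** 25–47.

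[7] Heinrich, L., Schmidt, H. and Schmidt, V. (2006). Central limit theorems for Poisson hyperplane tessellations. *Ann. Appl. Probab.* **16** 919–950.

[8] Heinrich, L., Schmidt, H. and Schmidt, V. (2007). Limit theorems for functionals on the facets of stationary random tessellations. *Bernoulli* **13** 868–891. arXiv:0709.0650.

[9] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. New York: Springer.

[10] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[11] Nguyen, X.X. and Zessin, H. (1979). Ergodic theorems for spatial processes. *Z. Wahrsch. Verw. Gebiete* **48** 133–158.

[12] Rényi, A. (1958). On mixing sequences of sets. *Acta Math. Acad. Sci. Hungar.* **9** 215–228.

[13] Schneider, R. and Weil, W. (2008). *Stochastic and Integral Geometry*. Berlin: Springer.
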